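\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pr}{\operatorname{Prob}}
\newcommand{\Pac}{\operatorname{Prob}_{\rm ac}(G)}
\newcommand{\Clu}{C_b^{lu}(G)}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\sA}{\mathsf A}
\newcommand{\sT}{\mathsf T}
\newcommand{\bE}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\act}{\curvearrowright}

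\title{Tight models of Furstenberg--Poisson boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The intermediate factor theorem and the maximal injectivity theorem of Hartman and Kalantar assume that the Furstenberg--Poisson boundary has a uniquely stationary compact model. We prove that such a model exists for a generic random walk on every locally compact second countable group, and we determine which minimal compact spaces occur as models. We also prove that the existence of a model is equivalent to the conclusion of their intermediate factor theorem.
\end{abstract}

\maketitle

\section{Introduction}

Furstenberg's boundary actions \cite{Fur73} come in a topological and a measurable form, and strong rigidity statements become available when one compact space plays both roles. Hartman and Kalantar \cite{HK24} traced several such statements to a single property: an equivariant inclusion of operator algebras is \emph{tight} if there is no other equivariant ucp map between the two algebras. They showed that $C(X)\subset L^\infty(X,\nu)$ is tight when $(X,\nu)$ is a uniquely stationary model of the Furstenberg--Poisson boundary $(B,\nu)$ of a random walk $(G,\mu)$. Assuming that such a model exists, they deduced two rigidity theorems. The first excludes proper amenable factors between a stationary action and its standard cover. The second produces maximal injective von Neumann subalgebras. Zhou \cite{Zho25} later gave entropy proofs and noncommutative versions of these results, under the same kind of hypothesis.

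For non-amenable groups, this hypothesis has been verified by identifying the boundary geometrically, for groups with linear or hyperbolic features and under moment or entropy conditions \cite{Led85,Kai00,CFFT25}. It cannot simply be omitted: by the work of Chawla and Frisch \cite{CF25}, it fails for some random walks even on a free group. This raises two questions. Which groups admit such a random walk? And is the hypothesis needed for the conclusions?

The answer to the first question is that all groups do. In fact, we can say exactly which spaces serve as models. Throughout, $G$ is a locally compact second countable (lcsc) group. \emph{Generic} refers to Baire category in the total variation norm, either among all absolutely continuous probability measures on $G$ or among the symmetric ones; our results hold in both senses.

\begin{thm*}[Theorem \ref{thm:models}]
For a minimal compact metrizable $G$-space $X$, the following are equivalent.
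\begin{enumerate}
\item $X$ is strongly proximal and some point of $X$ has an amenable stabilizer.
\item For generic $\mu$, the space $X$ is a uniquely stationary model of the Furstenberg--Poisson boundary of $(G,\mu)$.
\item The same holds for some admissible $\mu$.
\item $X$ carries a tight Zimmer amenable probability measure.
\end{enumerate}
Every lcsc group admits such a space $X$.
\end{thm*}

The case of a one-point space is the theorem of Kaimanovich--Vershik \cite{KV83} and Rosenblatt \cite{Ros81} that amenable groups carry Liouville measures, and our construction descends from theirs. The closest recent work is that of Alpeev \cite{Alp25}, from which we take the use of Baire category. Building on \cite{HK23}, he proved that a countable group is $C^*$-simple if and only if it acts essentially freely on the boundary of a generic random walk. The theorem above identifies that boundary.

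The answer to the second question is also positive, for every random walk.

\begin{thm*}[Theorem \ref{thm:converse}]
Let $\mu$ be an admissible measure on $G$. The following are equivalent.
\begin{enumerate}
\item The Furstenberg--Poisson boundary $(B,\nu)$ has a uniquely stationary model.
\item No $(G,\mu)$-space has a weakly Zimmer amenable intermediate factor strictly below its standard cover.
\item Every weakly Zimmer amenable $(G,\mu)$-space has $(B,\nu)$ as a factor.
\end{enumerate}
If $G$ is exact, the word ``weakly'' can be deleted.
\end{thm*}

The implication (1)$\Rightarrow$(2) is \cite[Theorem 4.8]{HK24}, and (1)$\Rightarrow$(3) goes back, for Zimmer amenable spaces, to Nevo and Sageev \cite[Theorem 9.2]{NS13}. The converse implications are new. They produce a topological model from measurable information, as the Jewett--Krieger theorem does \cite{Jew70,Kri72}. We follow the scheme of successive approximation used for that theorem, with a minimax argument in place of Rokhlin towers.

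For discrete groups, we obtain maximal injective subalgebras with no assumption on the group.

\begin{thm*}[Theorem \ref{thm:inj} and Corollary \ref{cor:all}]
Let $\G$ be any countable group. For generic $\mu$ and every probability measure-preserving (pmp) action $\G\act(Z,m)$, the algebra $\G\ltimes L^\infty(B\times Z)$ is maximal injective in $\G\ltimes\big(\cB(L^2(B))\overline\otimes L^\infty(Z)\big)$. This holds for every admissible $\mu$ if and only if $\G$ has no nontrivial ICC quotient.
\end{thm*}

Two related converses that we do not prove are stated in Remark \ref{rem:open}.

\medskip

We now fix notation. Let $M(G)$ be the convolution algebra of finite real Borel measures on $G$, with the total variation norm. Let $L^1(G)$ be the ideal of absolutely continuous measures, and $\Pac$ the set of probability measures in $L^1(G)$. We call $\mu\in\Pac$ \emph{admissible} if its support generates $G$ as a semigroup. For every nonempty open $U\subset G$, the condition $\mu(U)>0$ is open and dense, so a generic $\mu$ is admissible.

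For a function $f$ on a $G$-space and $c\in M(G)$, put
\[
f_c=\int_G g^{-1}f\,dc(g),\qquad\text{that is,}\qquad f_c(x)=\int_G f(gx)\,dc(g).
\]
Then $(f_c)_{c'}=f_{c*c'}$, and $\xi(f_c)=(c*\xi)(f)$ for a measure $\xi$ on the space. On the $L^\infty$-algebra of a nonsingular action, the map $f\mapsto f_c$ is weak* continuous. The Poisson transform of $\xi$ is $\cP_\xi f(g)=(g\xi)(f)$. We write $\Clu$ for the algebra of bounded functions $v$ on $G$ such that $g\mapsto v(g\,\cdot)$ is norm continuous.

We will repeatedly use the following standard form of the minimax theorem.

\begin{lem}\label{lem:minimax}
Let $C$ be a convex set and let $K_1,\dots,K_r$ be compact convex subsets of locally convex spaces. Let $L_i\colon C\times K_i\to\mathbb R$ be convex in the first variable, and affine and continuous in the second. Suppose that for every choice of points $k_i\in K_i$ there is $x\in C$ with $L_i(x,k_i)<0$ for all $i$. Then a single $x\in C$ works for all choices.
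\end{lem}

\begin{proof}
Let $K$ be the disjoint union of the $K_i$. The set $V$ of all $u\in C(K,\mathbb R)$ such that, for some $x\in C$, we have $u>L_i(x,\cdot)$ on $K_i$ for all $i$, is open and convex. It is stable under adding positive functions. If $0\notin V$, the Hahn--Banach theorem gives a probability measure $\sum_i t_i\lambda_i$, with $\lambda_i\in\pr(K_i)$, which is nonnegative on $V$. If $k_i$ is the barycenter of $\lambda_i$, then $\sum_i t_iL_i(x,k_i)\geq0$ for all $x$, contrary to the assumption.
\end{proof}

\subsection*{Boundary actions}
A \emph{topological boundary} is a minimal strongly proximal compact $G$-space. A fully supported quasi-invariant measure $\nu$ on a compact $G$-space $X$ is \emph{tight} if the inclusion $C(X)\subset L^\infty(X,\nu)$ is tight.

Let $\mu$ be admissible. A \emph{$(G,\mu)$-space} is a standard probability $G$-space whose measure is $\mu$-stationary, and hence quasi-invariant. As in \cite{HK24}, it is not assumed ergodic. If $\nu$ is a stationary measure on a compact metrizable space, then $w_n\nu$ converges to a measure $\nu_w$ along almost every path $w=(w_n)$ of the random walk, and $\nu=\int\nu_w\,d\mathbb P(w)$. The space is a \emph{$\mu$-boundary} if the $\nu_w$ are Dirac measures; this does not depend on the compact model. The \emph{Furstenberg--Poisson boundary} $(B,\nu)$ is the largest $\mu$-boundary. A \emph{uniquely stationary model} of it is a compact metrizable $G$-space $X$ which has exactly one stationary probability measure and which, with this measure, is isomorphic to $(B,\nu)$.

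A factor map is \emph{relatively measure-preserving} if the associated conditional expectation is equivariant. The \emph{standard cover} $\tilde Y$ of a $(G,\mu)$-space $Y$ is a joining of $Y$ with a $\mu$-boundary, and is a relatively measure-preserving extension of that boundary \cite[Theorem 4.3]{FG10}.

A nonsingular $G$-space $(Y,\eta)$ is \emph{weakly Zimmer amenable} if there is an equivariant ucp map $L^\infty(G)\to L^\infty(Y,\eta)$. This agrees with the definition in \cite{HK24}, since every $G$-$C^*$-algebra and every $G$-von Neumann algebra maps to $L^\infty(G)$ by a Poisson transform. We use the following known facts.

\begin{itemize}
\item[(F1)] The map $\cP_\nu$ is an isometry of $L^\infty(B,\nu)$ onto the space of bounded $\mu$-harmonic functions. A $\mu$-boundary whose Poisson transform is onto this space is isomorphic to $(B,\nu)$. See \cite{Fur73,BS06}.
\item[(F2)] If $(X,\theta)$ is a $\mu$-boundary, then $\theta$ is the only normal stationary state on $L^\infty(X,\theta)$, and the identity is the only normal equivariant ucp self-map of this algebra. See \cite{BS06} and \cite[Lemma 3.5]{HK24}.
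\item[(F3)] The space $(B,\nu)$ is Zimmer amenable \cite{Zim78}. Zimmer amenability passes to extensions, implies weak Zimmer amenability, and implies that almost all stabilizers are amenable \cite{AEG94,ADR00}.
\item[(F4)] If a minimal compact $G$-space has a unique stationary measure, and is a $\mu$-boundary for it, then this measure is tight. A compact $G$-space carrying a tight Zimmer amenable measure is a topological boundary. See \cite[Theorem 3.4 and Proposition 3.6]{HK24}.
\end{itemize}

\section{Existence of tight models}

In this section we realize a prescribed topological boundary as a Furstenberg--Poisson boundary. For non-discrete groups, the stabilizers that we can produce directly are a priori only relatively amenable in the sense of \cite{CM14}. We therefore work with the following substitute for a point with amenable stabilizer.

\begin{defn}
A point $x_0$ of a compact $G$-space $X$ is an \emph{anchor} if there is a $G_{x_0}$-invariant state $m$ on $\Clu$ such that
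\begin{equation}\label{eq:anchor}
m(\cP_\xi f)=f(x_0)\qquad\text{for all } f\in C(X),\ \xi\in\pr(X).
\end{equation}
\end{defn}

\begin{lem}\label{lem:anchor}
\begin{enumerate}
\item In a metrizable topological boundary, every point with amenable stabilizer is an anchor.
\item Every lcsc group has a metrizable topological boundary with an anchor.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u$ be the distance to the given point $x_0$. For $\xi\in\pr(X)$ and $n\geq1$, there is $g\in G$ with $(g\xi)(u)<1/n$. By continuity, there is $\alpha\in\Pac$ with $(\alpha*\xi)(u)<1/n$. By Lemma \ref{lem:minimax}, one measure $\alpha_n$ does this for all $\xi$. Any weak* cluster point of $(\alpha_n)$ in the state space of $\Clu$ satisfies \eqref{eq:anchor}. Thus the states satisfying \eqref{eq:anchor} form a nonempty compact convex set. This set is $G_{x_0}$-invariant, so it contains a $G_{x_0}$-fixed point.

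(2) Like every compact convex $G$-space, the state space of $\Clu$ contains a topological boundary $Z$ \cite[Theorem III.2.3]{Gla76}. Fix $m\in Z$. The open sets $\{g: f(gm)\neq f(m)\}$, for $f\in C(Z)$, cover $G\setminus G_m$, so countably many of them do. The corresponding functions generate a separable unital invariant $C^*$-subalgebra $C(X)\subset C(Z)$. Then $X$ is a metrizable topological boundary, and the image $x_0$ of $m$ has stabilizer $G_m$.

For $\xi\in\pr(X)$, sending $f$ to the function $z\mapsto z(\cP_\xi f)$ defines an equivariant ucp map $C(X)\to C(Z)$. An inclusion coming from a factor map of topological boundaries is tight \cite[Proposition 4.2]{Fur73}, so this map is the inclusion. Evaluating at $m$ gives \eqref{eq:anchor}.
\end{proof}

The next lemma supplies the measures that play the role of F{\o}lner sets in the Kaimanovich--Vershik construction. They contract $X$ uniformly, and they retain almost no information beyond what is visible in $X$. The proof is a variant of the convexity arguments of Day and Reiter.

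\begin{lem}\label{lem:step}
Let $x_0\in X$ be an anchor, let $u\in C(X,\mathbb R)$ vanish at $x_0$, and let $c\in L^1(G)$ and $\ep>0$. There is a symmetric $\alpha\in\Pac$ such that, for all $\xi\in\pr(X)$,
\begin{equation}\label{eq:step}
(\alpha*\xi)(u)<\ep\qquad\text{and}\qquad \|c*\alpha\|\leq\|c*\alpha*\xi\|+\ep .
\end{equation}
\end{lem}

\begin{proof}
Let $m$ be as in the definition of an anchor, and put $s=\|c*\delta_{x_0}\|$. For real $v\in L^\infty(G)$ we have $v_c\in\Clu$, and we claim that
\begin{equation}\label{eq:reiter}
|m(v_c)|\leq s\|v\|_\infty .
\end{equation}
Suppose first that $v\in\Clu$. The continuous function $\phi(g)=m(g^{-1}v)$ is right $G_{x_0}$-invariant. Hence $\phi(g)=\bar\phi(gx_0)$ for a Borel function $\bar\phi$ on $X$ bounded by $\|v\|_\infty$. Then $m(v_c)=\int\phi\,dc=(c*\delta_{x_0})(\bar\phi)$, which gives \eqref{eq:reiter}. For general $v$, apply this to $v_p$, where $p\in\Pac$ runs through an approximate identity, and note that $(v_p)_c=v_{p*c}\to v_c$ uniformly.

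Choose a real $f\in C(X)$ with $\|f\|\leq1$ and $f_c(x_0)>s-\ep/2$. For $\xi,\xi'\in\pr(X)$ and $v$ in the real unit ball of $L^\infty(G)$, consider the following conditions on $\alpha\in\Pac$:
\[
\alpha(\cP_\xi u)<\ep,\qquad \alpha(\cP_{\xi'}f_c)>s-\ep/2,\qquad \alpha(v_c)<s+\ep/2 .
\]
By \eqref{eq:anchor} and \eqref{eq:reiter}, they hold with $m$ in place of $\alpha$. Since $\Pac$ is weak* dense in the state space of $\Clu$, they hold for some $\alpha\in\Pac$. The left-hand sides are affine and weak* continuous in $\xi$, $\xi'$ and $v$. So Lemma \ref{lem:minimax} gives one $\alpha$ that works for all of them.

The third condition then says that $\|c*\alpha\|<s+\ep/2$, and the second implies that $\|c*\alpha*\xi'\|>s-\ep/2$ for all $\xi'$. This proves \eqref{eq:step}. Finally, \eqref{eq:step} persists when $\alpha$ is replaced by $\alpha*\beta$, for any $\beta\in\pr(G)$. Taking $\beta$ to be the image of $\alpha$ under inversion makes the measure symmetric.
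\end{proof}

\begin{prop}\label{prop:generic}
Let $X$ be a compact metrizable $G$-space with an anchor. For generic $\mu$, the space $X$ is a uniquely stationary model of the Furstenberg--Poisson boundary of $(G,\mu)$.
\end{prop}

\begin{proof}
Let $x_0$ be an anchor and let $\rho\leq1$ be a metric on $X$. For $c\in L^1(G)$ and $\ep>0$, let $U(c,\ep)$ be the set of $\mu\in\Pac$ for which there are $\tau\in\Pac$ and $\lambda\in M(G)$ such that
\begin{itemize}
\item[(a)] $\|\delta_e-\tau-\lambda*(\delta_e-\mu)\|<\ep$;
\item[(b)] $\int\rho(gx,gy)\,d\tau(g)\leq\ep$ for all $x,y\in X$;
\item[(c)] $\|c*\tau\|\leq\|c*\tau*\xi\|+\ep$ for all $\xi\in\pr(X)$.
\end{itemize}
Only (a) involves $\mu$, so this set is open.

To see that it is dense, take $\mu_0\in\Pac$ and $0<t<1$, and put
\[
\lambda=\sum_{k\geq0}(1-t)^k\mu_0^{*k},\qquad \sigma=t\lambda\in\pr(G),\qquad u(x)=\int\rho(gx,gx_0)\,d\sigma(g).
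\]
Let $\alpha$ be given by Lemma \ref{lem:step} for $u$, $c*\sigma$ and $\ep/2$. Set $\mu=(1-t)\mu_0+t\alpha$ and $\tau=\sigma*\alpha$. Then $\lambda*(\delta_e-\mu)=\delta_e-\tau$, which gives (a). The integral in (b) is at most $(\alpha*\delta_x)(u)+(\alpha*\delta_y)(u)<\ep$, and (c) holds by the choice of $\alpha$. So $\mu\in U(c,\ep)$. Moreover $\|\mu-\mu_0\|\leq2t$, and $\mu$ is symmetric if $\mu_0$ is.

Fix a dense sequence $(c_j)$ in $L^1(G)$. A generic $\mu$ is admissible and lies in every $U(c_j,1/n)$. We prove the assertion for such a $\mu$. Note that (a) implies
\begin{equation}\label{eq:almost}
\|\zeta-\tau*\zeta\|<\ep
\end{equation}
for every $\mu$-stationary probability measure $\zeta$ on a compact $G$-space.

If $\zeta$ is stationary on $X\times X$, then \eqref{eq:almost} and (b) give $\int\rho\,d\zeta\leq2\ep$ for arbitrarily small $\ep$. So $\zeta$ is supported on the diagonal. Given stationary measures $\nu,\nu'$ on $X$, apply this to the stationary measure $\zeta=\int\nu_w\otimes\nu'_w\,d\mathbb P(w)$. It follows that $\nu_w$ and $\nu'_w$ are almost surely the same Dirac measure. Hence $X$ has a unique stationary measure $\nu$, and $(X,\nu)$ is a $\mu$-boundary.

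Now let $h$ be a real $\mu$-harmonic function with $|h|\leq1$. Then $h$ has integral zero against $\kappa*(\delta_e-\mu)$ for every $\kappa\in M(G)$. For $c=c_j$ and $\ep=1/n$, conditions (a), (c) and \eqref{eq:almost} therefore give
\[
\Big|\int h\,dc\Big|\leq\|c*\tau\|+\ep\|c\|\leq\|c*\tau*\nu\|+\ep(1+\|c\|)\leq\|c*\nu\|+\ep(1+2\|c\|).
\]
Consequently $|\int h\,dc|\leq\|c*\nu\|$ for all $c\in L^1(G)$. Thus $c*\nu\mapsto\int h\,dc$ is a well-defined bounded functional on a subspace of $L^1(X,\nu)$. By the Hahn--Banach theorem, there is $F\in L^\infty(X,\nu)$ with
\[
\int h\,dc=(c*\nu)(F)=\int\cP_\nu F\,dc\qquad(c\in L^1(G)).
\]
So $h=\cP_\nu F$, and $(X,\nu)$ is the Furstenberg--Poisson boundary by (F1).
\end{proof}

\begin{thm}\label{thm:models}
Let $G$ be a lcsc group and $X$ a minimal compact metrizable $G$-space. The following are equivalent.
\begin{enumerate}
\item $X$ is strongly proximal and some point of $X$ has an amenable stabilizer.
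\item For generic $\mu$, the space $X$ is a uniquely stationary model of the Furstenberg--Poisson boundary of $(G,\mu)$.
\item The same holds for some admissible $\mu$.
\item $X$ carries a tight Zimmer amenable probability measure.
\end{enumerate}
Every lcsc group admits such a space $X$.
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) follows from Lemma \ref{lem:anchor}(1) and Proposition \ref{prop:generic}, and (2)$\Rightarrow$(3) is Baire's theorem. Both (3)$\Rightarrow$(4) and (4)$\Rightarrow$(1) follow from (F3) and (F4). The space given by Lemma \ref{lem:anchor}(2) satisfies (2), by Proposition \ref{prop:generic}.
\end{proof}

\begin{example}
The Gromov boundary of a non-elementary hyperbolic group satisfies (1). So it is the Furstenberg--Poisson boundary for generic $\mu$, and the counterexamples of \cite{CF25} lie in a meagre set. This does not follow from the identification for measures of finite entropy \cite{CFFT25}, since those measures also form a meagre set.
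\end{example}

\begin{example}
The projective space $\mathbb P^{n-1}(\mathbb R)$ is a topological boundary of $SL_n(\mathbb Z)$. Outside a countable union of proper subspaces, the stabilizers are central. Hence the Furstenberg--Poisson boundary of a generic random walk on $SL_n(\mathbb Z)$ is realized on projective space. The same is true of the full flag manifold, so for generic $\mu$ a line determines the whole flag almost surely.
\end{example}

\section{A criterion for tight models}

In this section $\mu$ is a fixed admissible measure, with Furstenberg--Poisson boundary $(B,\nu)$. Our goal is to construct a uniquely stationary model under the following hypothesis:
\begin{equation}\label{eq:H}
\text{every weakly Zimmer amenable $(G,\mu)$-space has $(B,\nu)$ as a factor.}\tag{H}
\end{equation}

Let $\sA$ be the $C^*$-algebra of all $a\in L^\infty(B,\nu)$ for which $g\mapsto ga$ is norm continuous. It contains $a_p$ for all $a\in L^\infty(B,\nu)$ and $p\in L^1(G)$, so it is weak* dense. Write $\sA=C(\Omega)$, and identify states on $\sA$ with Radon measures on $\Omega$. In particular, $L^\infty(\Omega,\nu)=L^\infty(B,\nu)$. Let $\cS$ be the compact convex set of $\mu$-stationary states on $\sA$. Each $\varphi\in\cS$ is quasi-invariant, and $g\mapsto g\varphi=(\delta_g*\mu)*\varphi$ is norm continuous.

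The space $\Omega$ need not be metrizable, so \eqref{eq:H} does not apply to it directly. We first deal with this.

\begin{lem}\label{lem:embed}
Assume \eqref{eq:H}. For every $\varphi\in\cS$ there is a normal equivariant unital $*$-homomorphism $\iota\colon L^\infty(B,\nu)\to L^\infty(\Omega,\varphi)$.
\end{lem}

\begin{proof}
The derivatives $r_g=d(g\varphi)/d\varphi$ form a separable subset of $L^1(\Omega,\varphi)$. Choose a separable unital invariant $C^*$-subalgebra $C(Y)\subset\sA$ whose $L^1$-closure contains them, and let $\eta$ be the restriction of $\varphi$ to it. Then $(Y,\eta)$ is a $(G,\mu)$-space. The conditional expectation $\bE\colon L^\infty(\Omega,\varphi)\to L^\infty(Y,\eta)$ is equivariant, because for $b\in C(Y)$,
\[
\varphi\big((g^{-1}a)\,b\big)=\varphi\big(r_g\,a\,(gb)\big)=\varphi\big(r_g\,\bE(a)\,(gb)\big)=\varphi\big((g^{-1}\bE(a))\,b\big).
\]

Let $(p_n)$ be an approximate identity in $\Pac$. Define a ucp map $\Psi\colon L^\infty(B,\nu)\to L^\infty(Y,\eta)$ by letting $\Psi(a)$ be the weak* limit of $\bE(a_{p_n})$ along a fixed free ultrafilter. For $c\in L^1(G)$ we have $\Psi(a)_c=\lim\bE(a_{p_n*c})=\bE(a_c)$. Therefore
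\[
\Psi(g^{-1}a)_c=\bE(a_{\delta_g*c})=\Psi(a)_{\delta_g*c}=(g^{-1}\Psi(a))_c
\]
for all such $c$, and so $\Psi$ is equivariant. Since $B$ is weakly Zimmer amenable by (F3), so is $Y$. Now \eqref{eq:H} gives an embedding $L^\infty(B,\nu)\to L^\infty(Y,\eta)\subset L^\infty(\Omega,\varphi)$.
\end{proof}

By a \emph{test} we mean an expression in a real function $f$ of the form
\[
Q(f)=f_c+(f^2)_{c'}-t,\qquad c,c'\in M(G),\quad c'\geq0,\quad t\in\mathbb R .
\]
Tests are convex in $f$. Let $\sA_1$ be the set of real functions in the unit ball of $\sA$. For real $a\in\sA$, write $a\prec0$ if $a<0$ everywhere on $\Omega$. Equivalently, $\omega(a)<0$ for every state $\omega$.

The main step is the following. An inequality that holds on average for $\nu$ can be made to hold on average for all stationary states, without losing any of a finite list of pointwise inequalities.

\begin{lem}\label{lem:key}
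Assume \eqref{eq:H}. Let $F\in\sA_1$ and $\ep>0$. Let $Q_1,\dots,Q_r$ and $R_1,\dots,R_s$ be tests such that $Q_i(F)\prec0$ and $\nu(R_j(F))<0$ for all $i,j$. Then there is $f\in\sA_1$ such that, for all $i,j$ and all $\varphi\in\cS$,
\[
\|f-F\|_{L^2(\nu)}<\ep,\qquad Q_i(f)\prec0,\qquad \varphi(R_j(f))<0 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: smoothing.} For a test $Q$ as above and $p\in\Pac$, define the test $Q^p(f)=f_{p*c}+(f^2)_{p*c'}-t$. Since $(f_p)^2\leq(f^2)_p$, we have $Q(f_p)\leq Q^p(f)$. Since $F,F^2\in\sA$, we have $Q^p(F)\to Q(F)$ in norm as the support of $p$ shrinks to $e$. So we can fix $p$ and $\gamma>0$ such that
\[
\|F_p-F\|<\ep/2,\qquad Q_i^p(F)\leq-2\gamma,\qquad \nu(R_j^p(F))<0 .
\]
It suffices to find $f\in\sA_1$ such that
\begin{equation}\label{eq:three}
(p*\nu)\big((f-F)^2\big)<\ep^2/4,\qquad \omega_i(Q_i^p(f))<0,\qquad \varphi_j(R^p_j(f))<0
\end{equation}
for all states $\omega_1,\dots,\omega_r$ on $\sA$ and all $\varphi_1,\dots,\varphi_s\in\cS$. Indeed, the first inequality gives $\|f_p-F_p\|_{L^2(\nu)}<\ep/2$, so $f_p$ is then as required.

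By Lemma \ref{lem:minimax}, we may fix the $\omega_i$ and the $\varphi_j$ before choosing $f$. The two measures defining $Q_i^p$ lie in $L^1(G)$. Hence there is $p'\in\Pac$ with $\|Q_i^p(f)_{p'}-Q_i^p(f)\|\leq\gamma$ for all $i$ and all $f\in\sA_1$. The middle inequality of \eqref{eq:three} therefore follows from
\begin{equation}\label{eq:middle}
(p'*\omega_i)(Q_i^p(f))<-\gamma .
\end{equation}

\emph{Step 2: a measurable solution.} Let $\varphi\in\cS$ be the average of $\nu,\varphi_1,\dots,\varphi_s$, and let $\iota$ be given by Lemma \ref{lem:embed}. Choose $\kappa\in\Pac$ equivalent to Haar measure, and put
\[
\theta=\varphi+\sum_i\kappa*\omega_i,\qquad N=L^\infty(\Omega,\theta).
\]
The measure $\theta$ is quasi-invariant and $g\mapsto g\theta$ is norm continuous, so $N$ is a $G$-von Neumann algebra. The states $p*\nu$, $p'*\omega_i$ and $\varphi_j$ are normal on $N$. Since $\varphi$ is quasi-invariant, $L^\infty(\Omega,\varphi)=zN$ for an invariant projection $z$. Define
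\[
\Theta\colon\sA\to N,\qquad \Theta(a)=\iota(a)+(1-z)a ,
\]
and set $\tilde F=\Theta(F)$. The map $\Theta$ is an equivariant unital $*$-homomorphism, and orbits in $\sA$ are norm continuous. Hence $Q(\tilde F)=\Theta(Q(F))$ for every test $Q$.

We check the required inequalities for $\tilde F$. First, $Q_i^p(\tilde F)\leq-2\gamma$ in $N$, which gives \eqref{eq:middle}. Second, $\varphi_j\circ\iota$ is a normal stationary state on $L^\infty(B,\nu)$, so it equals $\nu$ by (F2). Thus
\[
\varphi_j(R_j^p(\tilde F))=\nu(R_j^p(F))<0 .
\]
Third, $\nu\ll\varphi$, and the composition of $\iota$ with the restriction map $L^\infty(\Omega,\varphi)\to L^\infty(\Omega,\nu)$ is the identity, again by (F2). So $\tilde F=F$ almost everywhere for $\nu$, and hence for $p*\nu$. This gives the first inequality of \eqref{eq:three}.

\emph{Step 3: a continuous solution.} As $\tilde F$ is real and $|\tilde F|\leq1$, there are $f_n\in\sA_1$ with $f_n\to\tilde F$ in $L^2(\theta)$. Then $f_n\to\tilde F$ and $f_n^2\to\tilde F^2$ weak* in $N$. The finitely many strict inequalities verified in Step 2 involve only normal functionals. So they hold for $f_n$ when $n$ is large.
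\end{proof}

For $\varphi\in\cS$ and $a\in\sA$, the function $\cP_\varphi a$ is harmonic. By (F1), we obtain an equivariant ucp map
\[
\Phi_\varphi=\cP_\nu^{-1}\circ\cP_\varphi\colon\sA\to L^\infty(B,\nu),\qquad\text{with}\quad \nu\circ\Phi_\varphi=\varphi .
\]
Let $\sT$ be the set of $a\in\sA$ which, for every $\varphi\in\cS$, lie in the multiplicative domain of $\Phi_\varphi$ and satisfy $\Phi_\varphi(a)=a$. This is a unital invariant $C^*$-subalgebra, and all stationary states on $\sA$ agree with $\nu$ on it.

\begin{prop}\label{prop:dense}
Assume \eqref{eq:H}. Then $\sT$ is dense in $L^2(B,\nu)$.
\end{prop}

\begin{proof}
Let $F_0\in\sA_1$ and $\ep>0$. We find an element of $\sT$ within $\ep$ of $F_0$. Fix a dense sequence $(c_j)_{j\geq1}$ in $L^1(G)$, and put
\[
q_0(f)=f^2,\qquad q_j(f)=f_{c_j}\ \ (j\geq1),\qquad \mu_k=\frac1k\sum_{i=1}^k\mu^{*i}.
\]
We construct functions $F_n\in\sA_1$ and finite sets of tests $\emptyset=\cQ_0\subset\cQ_1\subset\cdots$ such that $Q(F_n)\prec0$ for all $Q\in\cQ_n$.

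Given $F_{n-1}$ and $\cQ_{n-1}$, consider the tests
\[
R_{n,j}(f)=q_j(f)-\nu(q_j(F_{n-1}))-1/n\qquad(0\leq j\leq n).
\]
Lemma \ref{lem:key} gives $F_n\in\sA_1$ such that $\|F_n-F_{n-1}\|_{L^2(\nu)}<2^{-n}\ep$, such that $Q(F_n)\prec0$ for $Q\in\cQ_{n-1}$, and such that $\varphi(R_{n,j}(F_n))<0$ for all $\varphi\in\cS$ and $j\leq n$.

For each $j\leq n$ there is $k=k(n,j)$ with $R_{n,j}(F_n)_{\mu_k}\prec0$. Otherwise there would be states $\omega_k$ with $(\mu_k*\omega_k)(R_{n,j}(F_n))\geq0$ for all $k$. This is impossible, since every cluster point of $(\mu_k*\omega_k)$ lies in $\cS$. Also, since $F_n\in\sA$, there is $p_n\in\Pac$ with $\|(F_n)_{p_n}-F_n\|<1/n$. Let $\cQ_n$ consist of $\cQ_{n-1}$ together with the tests
\begin{equation}\label{eq:new}
R_{n,j}(f)_{\mu_{k(n,j)}}\quad(0\leq j\leq n)\qquad\text{and}\qquad \pm(f_{p_n}-f)-1/n .
\end{equation}
This completes the induction.

The sequence $(F_n)$ converges in $L^2(\nu)$ to a real function $f$ with $|f|\leq1$ and $\|f-F_0\|_{L^2(\nu)}\leq\ep$. For every test $Q$ we have $Q(F_n)\to Q(f)$ weak* in $L^\infty(B,\nu)$. Hence $Q(f)\leq0$ for all $Q\in\bigcup_n\cQ_n$. The last two tests in \eqref{eq:new} give $\|f_{p_n}-f\|\leq1/n$, so $f\in\sA$.

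Let $\varphi\in\cS$. Applying $\varphi$ to the other tests in \eqref{eq:new} and using stationarity, we get $\varphi(q_j(f))\leq\nu(q_j(F_{n-1}))+1/n$ for $n\geq j$. Letting $n\to\infty$ and using the density of $(c_j)$ yields
\[
\varphi(f^2)\leq\nu(f^2),\qquad \varphi(f_c)\leq\nu(f_c)\quad(c\in L^1(G)).
\]
The second inequality, applied to $c$ and $-c$, shows that $\cP_\varphi f=\cP_\nu f$. That is, $\Phi_\varphi(f)=f$. By the Schwarz inequality, $\Phi_\varphi(f^2)-f^2\geq0$. The $\nu$-integral of this function is $\varphi(f^2)-\nu(f^2)\leq0$, so the function vanishes. Thus $f$ lies in the multiplicative domain of $\Phi_\varphi$. As $\varphi$ was arbitrary, $f\in\sT$.
\end{proof}

Recall that $G$ is exact if and only if it has a topologically amenable action on a compact space \cite{BCL17,OS21}. This space can be taken to be metrizable.

\begin{thm}\label{thm:converse}
Let $G$ be a lcsc group and $\mu$ an admissible measure on $G$. The following are equivalent.
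\begin{enumerate}
\item The Furstenberg--Poisson boundary $(B,\nu)$ has a uniquely stationary model.
\item If $Y$ is a $(G,\mu)$-space and the standard cover $\tilde Y\to Y$ factors as $\tilde Y\to Z\to Y$, with $Z$ weakly Zimmer amenable, then $\tilde Y\to Z$ is an isomorphism.
\item Every weakly Zimmer amenable $(G,\mu)$-space has $(B,\nu)$ as a factor.
\end{enumerate}
If $G$ is exact, the word ``weakly'' can be deleted.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2): This is \cite[Theorem 4.8(ii)]{HK24}.

(2)$\Rightarrow$(3): Let $(Y,\eta)$ be weakly Zimmer amenable, and let $W=Y\sqcup B$, with the measure $\frac12(\eta+\nu)$. Then $W$ is weakly Zimmer amenable, so by (2) it is its own standard cover. Thus there is a relatively measure-preserving factor map $\pi\colon W\to(X,\theta)$ onto a $\mu$-boundary. Let $\bE\colon L^\infty(W)\to L^\infty(X)$ be the conditional expectation.

By (F2), both $\pi|_Y$ and $\pi|_B$ push the given measures forward to $\theta$. So they are factor maps, and $\bE(1_B)=1/2$. The map $a\mapsto 2\,\bE(0\oplus a)\circ\pi|_B$ is then a normal equivariant ucp self-map of $L^\infty(B,\nu)$, so it is the identity by (F2). Hence $\pi|_B$ is an isomorphism, and $(\pi|_B)^{-1}\circ\pi|_Y$ is a factor map from $Y$ to $B$.

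(3)$\Rightarrow$(1): By Proposition \ref{prop:dense}, there is a separable unital invariant $C^*$-subalgebra $C(X)\subset\sT$ which is dense in $L^2(B,\nu)$. Then $(X,\nu)$ is a compact metrizable model of $(B,\nu)$. Let $\eta$ be a stationary probability measure on $X$. Its extensions to states on $\sA$ form a nonempty compact convex set which is stable under convolution with $\mu$. By the Markov--Kakutani theorem, some $\varphi\in\cS$ extends $\eta$. Since $\varphi$ agrees with $\nu$ on $\sT$, we get $\eta=\nu$.

Finally, suppose that $G$ acts topologically amenably on a compact metrizable space $K$. Integrating the approximately equivariant maps $K\to\Pac$ shows that the action on $\pr(K)$ is also topologically amenable. If $Y$ is weakly Zimmer amenable, there is an equivariant ucp map $C(K)\to L^\infty(Y)$, and hence an equivariant measurable map $Y\to\pr(K)$ \cite[Lemma 1.1]{HK24}. So $Y$ is an extension of a Zimmer amenable space, and is Zimmer amenable by (F3).
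\end{proof}

The model constructed in this proof is minimal, because $\nu$ has full support and every nonempty closed invariant subset carries a stationary measure. By (F4), it is tight. Any uniquely stationary model can likewise be made minimal by passing to the support of its measure.

When the Furstenberg entropy $h_\mu(B,\nu)$ is finite, the criterion becomes numerical. The following gives a converse to the entropy rigidity of \cite{NS13,Zho25}.

\begin{cor}
Suppose that $h_\mu(B,\nu)<\infty$. Then $(B,\nu)$ has a uniquely stationary model if and only if every weakly Zimmer amenable $(G,\mu)$-space has entropy $h_\mu(B,\nu)$.
\end{cor}

\begin{proof}
Entropy does not increase under factor maps, and it is at most $h_\mu(B,\nu)$. A space attaining this bound is an extension of $(B,\nu)$ \cite[Theorem 4.4]{FG10}; see also \cite{Zho25}. So the stated condition is equivalent to Theorem \ref{thm:converse}(3).
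\end{proof}

\section{Applications: amenable factors and injective subalgebras}

Theorems \ref{thm:models} and \ref{thm:converse} together make the intermediate factor theorem available for every group.

\begin{cor}
Let $G$ be any lcsc group. For generic $\mu$, every weakly Zimmer amenable $(G,\mu)$-space is an extension of the Furstenberg--Poisson boundary, and no $(G,\mu)$-space has a weakly Zimmer amenable intermediate factor strictly below its standard cover.\qed
\end{cor}

We turn to von Neumann algebras. From now on, $\G$ is a countable group. Recall that $\G\ltimes L^\infty(Z)$ is injective whenever $\G\act Z$ is Zimmer amenable \cite{ADR00}.

\begin{thm}\label{thm:inj}
Consider the following statements about an admissible measure $\mu$ on $\G$.
\begin{enumerate}
\item The Furstenberg--Poisson boundary $(B,\nu)$ has a uniquely stationary model.
\item For every $(\G,\mu)$-space $Y$, there is no injective von Neumann algebra $M$ with
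\[
\G\ltimes L^\infty(Y)\subseteq M\subsetneq\G\ltimes L^\infty(\tilde Y).
\]
\item For every pmp action $\G\act(Z,m)$, the algebra $\G\ltimes L^\infty(B\times Z)$ is maximal injective in $\G\ltimes\big(\cB(L^2(B))\overline\otimes L^\infty(Z)\big)$.
\end{enumerate}
For every $\G$, all three hold for generic $\mu$. If $\G$ is exact, then \textup{(1)} and \textup{(2)} are equivalent for every admissible $\mu$.
\end{thm}

\begin{proof}
Statement (1) holds generically by Theorem \ref{thm:models}, and (1)$\Rightarrow$(3) is \cite[Corollary 4.17]{HK24}.

The implication (1)$\Rightarrow$(2) is also due to \cite{HK24}. It is proved there for Zimmer amenable $\tilde Y$, so we give the general argument. Let $M$ be an injective intermediate algebra, acting on $\ell^2(\G)\otimes L^2(\tilde Y)$. There is a conditional expectation $E$ from the algebra of all bounded operators onto $M$. It is equivariant because $M$ contains $L\G$. Restricting $E$ to $\ell^\infty(\G)$ and composing with the canonical expectation onto $L^\infty(\tilde Y)$ shows that $\tilde Y$ is weakly Zimmer amenable.

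The $\mu$-boundary $X'$ over which $\tilde Y$ is relatively measure-preserving is then weakly Zimmer amenable too. By Theorem \ref{thm:converse}, it has $B$ as a factor, so $X'\cong B$ by (F2). Let $X$ be a tight model of $B$. Tightness passes through faithful equivariant conditional expectations \cite[Lemma 2.12]{HK24}, so $C(X)\subset\G\ltimes L^\infty(\tilde Y)$ is tight. Hence $E$ is the identity on $C(X)$, and $C(X)\subset M$. Since $\tilde Y$ is a joining of $Y$ and $X$, we get $M=\G\ltimes L^\infty(\tilde Y)$.

Finally, let $\G$ be exact and suppose that (1) fails. Theorem \ref{thm:converse} gives $\tilde Y\to Z\to Y$, with $Z$ Zimmer amenable and $\tilde Y\to Z$ not an isomorphism. Then $M=\G\ltimes L^\infty(Z)$ violates (2).
\end{proof}

The theorem of Chawla and Frisch determines when ``generic'' can be replaced by ``every''.

\begin{cor}\label{cor:all}
Each of the statements \textup{(1)}, \textup{(2)}, \textup{(3)} of Theorem \ref{thm:inj} holds for all admissible measures on $\G$ if and only if $\G$ has no nontrivial ICC quotient.
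\end{cor}

\begin{proof}
If $\G$ has no such quotient, then $B$ is trivial for every admissible measure \cite{Jaw04,FHTV19}. So (1) holds, and hence so do (2) and (3).

Otherwise, by \cite{CF25}, there are admissible measures $\mu_0$ and $\mu$ such that the Furstenberg--Poisson boundary $B_0$ of $\mu_0$ is a proper factor of the Furstenberg--Poisson boundary $B$ of $\mu$. Put $M=\G\ltimes L^\infty(B_0)$. Then $M$ is injective, and $L\G\subseteq M\subsetneq\G\ltimes L^\infty(B)$. Taking commutants, as in the proof of \cite[Corollary 4.17]{HK24}, shows that (3) fails for trivial $Z$. Hence (1) fails.

For (2), take $Y=B_0\sqcup B$. This space is Zimmer amenable. It differs from its standard cover, since otherwise the proof of (2)$\Rightarrow$(3) in Theorem \ref{thm:converse} would make $B$ a factor of $B_0$, contradicting (F2). So $\G\ltimes L^\infty(Y)$ itself violates (2).
\end{proof}

\begin{remark}\label{rem:open}
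Two questions remain. We do not know whether the word ``weakly'' can be deleted from Theorem \ref{thm:converse} for non-exact groups. Nor do we know whether statement (3) of Theorem \ref{thm:inj}, which involves only measure-preserving actions, implies statement (1) for an individual measure $\mu$.
\end{remark}

\end{document}
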